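# A short proof of the Kar–Sini estimate for elastic scattering with one type of wave

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kar and Sini showed that each of the four pressure/shear blocks of the elastic far field gives an indicator function that blows up like $\int_D|x-y|^{-8}dx$ at the boundary of a Lipschitz scatterer $D$. Their proof uses layer potentials on fractional Sobolev spaces for cavities, and Meyers-type estimates for inclusions. We give one short argument for both kinds of scatterer and all four indicators. Beyond well-posedness of the direct problem, the estimate needs only the compactness of $H^1\subset L^2$ and one test function. The proof also removes the sign condition on the bulk modulus and gives explicit leading constants.

## 1. The theorem

### 1.1 Setting

Let $D\subset\mathbb R^3$ be a bounded Lipschitz domain with connected exterior $D^e=\mathbb R^3\setminus\overline D$. Fix a frequency $\kappa>0$ and constants with $\mu_0>0$ and $3\lambda_0+2\mu_0>0$. Put
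$$L=\mu_0\Delta+(\lambda_0+\mu_0)\nabla\operatorname{div}+\kappa^2,\qquad \kappa_p=\frac{\kappa}{\sqrt{\lambda_0+2\mu_0}},\qquad \kappa_s=\frac{\kappa}{\sqrt{\mu_0}}.$$
In $D^e$ the Lamé coefficients and the density are $(\lambda,\mu,\rho)=(\lambda_0,\mu_0,1)$. In $D$ there are two possibilities.

- **Inclusion** (penetrable obstacle): $\rho=1$, the functions $\lambda,\mu$ are real, bounded and measurable, and $\mu$ and $3\lambda+2\mu$ have positive lower bounds.
- **Cavity** (traction-free impenetrable obstacle): $\lambda=\mu=\rho=0$.

Fields take values in $\mathbb C^3$, and the products "$\cdot$" and "$:$" are bilinear. With $\varepsilon(u)=\frac12(\nabla u+\nabla u^{\top})$, set
$$q(u,\phi)=\lambda\operatorname{div}u\,\operatorname{div}\bar\phi+2\mu\,\varepsilon(u):\varepsilon(\bar\phi)-\kappa^2\rho\,u\cdot\bar\phi .$$
Let $q_0$ be the same expression with coefficients $(\lambda_0,\mu_0,1)$. Then
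$$Q(u,\phi)=\int_D(q_0-q)(u,\phi)\,dx$$
is a bounded Hermitian form on $H^1(D)$.

Incident fields belong to the Hilbert space $X=\{v\in H^1(D):Lv=0\text{ in }D\}$. A *scattered field* of $v\in X$ is a field $u\in H^1_{\rm loc}(\mathbb R^3)$ that satisfies the Kupradze radiation condition and
$$\int_{\mathbb R^3}q(u,\phi)\,dx=Q(v,\phi)\qquad\text{for all compactly supported }\phi\in H^1(\mathbb R^3).\tag{1}$$
For an inclusion, this is the usual transmission problem. For a cavity, it says that $Lu=0$ in $D^e$ and that the traction of $u+v$ vanishes on $\partial D$. In that case $u|_D$ is just an $H^1$ extension of the exterior field.

We use two standard facts, which are also the starting point of [KS1]. Their proofs are recalled in the Appendix.

**(A) Well-posedness.** Scattered fields exist and are unique in $D^e$. They can be chosen as $u=Sv$, where $S$ is linear and bounded from $X$ to $H^1(B)$ for every ball $B$.

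**(B) Herglotz approximation.** For $a\in\{p,s\}$, let $G_a(x,y)=e^{i\kappa_a|x-y|}/(4\pi|x-y|)$. Suppose $K$ is compact and $y$ lies in the unbounded component of $\mathbb R^3\setminus K$. Then there are $g_n^a\in L^2(\mathbb S^2)$ such that
$$\int_{\mathbb S^2}e^{i\kappa_ax\cdot d}g^a_n(d)\,ds(d)\longrightarrow G_a(x,y)$$
uniformly for $x\in K$, together with all $x$-derivatives of order at most three.

### 1.2 The indicators

Let $P_p(d)=dd^{\top}$ and $P_s(d)=\mathrm{Id}-dd^{\top}$. The plane waves of type $a$ are spanned by
$$E^j_{a,d}(x)=e^{i\kappa_ax\cdot d}P_a(d)e_j,\qquad d\in\mathbb S^2,\quad j=1,2,3.$$
A scattered field has the expansion
$$u(x)=\sum_{b=p,s}\frac{e^{i\kappa_b|x|}}{|x|}\,u_b^\infty(\hat x)+O(|x|^{-2}),\qquad \hat x=x/|x|.$$
Let $F_{ab}(\hat x,d)$ be the matrix whose $j$th column is $u^\infty_b(\hat x)$ for the incident wave $E^j_{a,d}$. Thus $F_{ab}$ records only the $b$-waves produced by incident $a$-waves.

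For $y\in D^e$, take densities as in (B) with $K\supset\overline D$, and define
$$I_{ab}(y)=\frac{4\pi\kappa_a^2\kappa_b^2}{\kappa^4}\lim_{n\to\infty}\iint_{\mathbb S^2\times\mathbb S^2}\operatorname{tr}F_{ab}(\hat x,d)\;g_n^a(d)\,\overline{g_n^b(\hat x)}\,ds(d)\,ds(\hat x).\tag{2}$$
These are the four indicators of [KS1, §2.3]. The sum over $j$ written there is the trace, because $P_b(\hat x)F_{ab}=F_{ab}$.

### 1.3 Results

Write
$$r=|x-y|,\qquad \delta=\operatorname{dist}(y,D),\qquad J=J(y)=\int_Dr^{-8}\,dx .$$
An inclusion satisfies the **jump condition** if there are $m>0$ and a neighbourhood $V$ of $\partial D$ such that either $\mu-\mu_0\ge m$ a.e. in $D\cap V$, or $\mu-\mu_0\le -m$ a.e. in $D\cap V$.

**Theorem 1.** *Let $D$ be a cavity, or an inclusion satisfying the jump condition. Let $\Omega\supset\overline D$ be bounded and open. There are constants $c_1,c_2,c_3>0$ such that, for all $a,b\in\{p,s\}$ and all $y\in\Omega\setminus\overline D$,*
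$$c_2\int_D\frac{dx}{|x-y|^8}-c_3\;<\;|I_{ab}(y)|\;<\;c_1\int_D\frac{dx}{|x-y|^8}.$$

This is the main theorem of Kar and Sini [KS1, Theorem 3.1], with a constant as the "lower order term".

The hypotheses printed in [KS1] are $|\mu-\mu_0|>0$ and $2(\mu-\mu_0)+3(\lambda-\lambda_0)\ge0$ in $D$. We do not need the second. The first must be read as a uniform jump of one sign, as it is in their proof. Section 3 shows that the estimate can fail if either uniformity or constancy of sign is dropped.

The lower bound follows from a more precise statement, which needs no jump condition. Put
$$\gamma_{ab}=\pm\frac{45\,\kappa_b^2}{4\pi^2\kappa^6},\qquad\text{with }+\text{ if }a=b\text{ and }-\text{ if }a\ne b.$$

**Theorem 2.** *For every cavity or inclusion, as $\delta\to0$, we have $\operatorname{Im}I_{ab}=o(J)$ and*
$$\frac{\operatorname{Re}I_{ab}}{\gamma_{ab}}\;\ge\;\int_D(\mu_0-\mu)\,r^{-8}dx+o(J).\tag{3}$$
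*For every inclusion we also have*
$$\frac{\operatorname{Re}I_{ab}}{\gamma_{ab}}\;\le\;\int_D\frac{\mu_0}{\mu}(\mu_0-\mu)\,r^{-8}dx+o(J).\tag{4}$$

### 1.4 Previous work and what is new

The indicators come from the probe method of Ikehata [I1] and the singular sources method of Potthast [P]. Hähner and Hsiao [HH] proved uniqueness from both parts of the far field. Gintides and Sini [GS] showed that one block suffices for $C^4$ cavities, and Hu, Kirsch and Sini [HKS] treated rigid obstacles.

For Lipschitz cavities and measurable inclusions, the only earlier proof of the estimate that I know is that of [KS1]. It imports its key lemmas from the companion paper [KS2], which extends the method of Sini and Yoshida [SY]. Ikehata [I3, I4] has developed related estimates for scalar equations, with $C^{1,1}$ boundaries in the impenetrable case.

The main difficulty is that the energy of the scattered field contains $-\kappa^2\|u\|_{L^2}^2$ and an outer boundary term, which can spoil its sign. Kar and Sini control $\|u\|_{L^2}$ by norms of the incident field weaker than $H^1$. That requires regularity theory beyond the energy space.

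**The point of this paper is that no such estimate is needed.** After division by $\sqrt J$, the singular incident fields tend weakly to zero, so every compact term disappears. Moreover, the pressure and shear fields have opposite leading singularities, so it suffices to treat the divergence-free one.

| Task | In [KS1, KS2] | Here |
|---|---|---|
| Control $u$ in $L^2$, cavity | Layer potentials on fractional Sobolev spaces, then interpolation | Compactness of $H^1\subset L^2$ |
| Control $u$ in $L^2$, inclusion | Meyers-type $L^q$ gradient estimates | The same step |
| Outer boundary term | A separate estimate in each case | Does not arise |
| Size of the singular fields | Korn's inequality, tables of third derivatives, series for the Green tensor | The one-line identity (10) |

The argument also gives more. The proof in [KS1] requires $\mu>\mu_0$, and [KS2] remarks that the shear and bulk jumps may instead both be negative. Here the shear jump has either sign and the bulk jump is arbitrary. To my knowledge, the explicit bounds (3) and (4) are also new.

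The individual tools are classical. Discarding compact terms is familiar from the factorization method [KG] and the monotonicity method [EP, HX]. The algebra in Lemma 3 is that of the static energy inequalities of Kang, Seo and Sheen [KSS] and Ikehata [I2]. Divergence-free fields are used to separate the Lamé parameters in [EP, GHP]. The cancellation between the pressure and shear singularities is already used in [KS1] for the mixed indicators.

## 2. Proof of Theorems 1 and 2

### Step 1. Rewriting the indicators

Define
$$N(v,w)=Q(v+Sv,\,w),\qquad v,w\in X.$$
By (A), this is a bounded sesquilinear form. Introduce the operators and fields
$$M^j_p=-\kappa^{-2}\nabla\partial_j,\qquad M^j_s=\kappa^{-2}(\kappa_s^2e_j+\nabla\partial_j),\qquad \Phi_a^j=\Phi^j_a(\cdot,y)=M^j_aG_a(\cdot,y).$$
For $y\in D^e$ we have $\Phi^j_a\in X$ and $\operatorname{div}\Phi^j_s=0$ in $D$. The sum $\Phi^j_p+\Phi^j_s$ is the $j$th column of Kupradze's tensor, the radiating fundamental solution of $-L$. Also
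$$M_a^j\,e^{i\kappa_ax\cdot d}=\frac{\kappa_a^2}{\kappa^2}\,E^j_{a,d}.\tag{5}$$

For $u=Sv$, equation (1) reads $\int q_0(u,\phi)=Q(v+u,\phi)$. So $-Lu$ is a distribution supported in $\overline D$, and the radiating field $u$ is its convolution with Kupradze's tensor:
$$u(x)\cdot e_j=\sum_{b=p,s}N\big(v,\overline{\Phi^j_b(\cdot,x)}\big),\qquad x\in D^e .$$
As $|x|\to\infty$, we have
$$G_b(z,x)=\frac{e^{i\kappa_b|x|}}{4\pi|x|}e^{-i\kappa_b\hat x\cdot z}+O(|x|^{-2}),$$
uniformly for $z\in\overline D$ and with all $z$-derivatives. Taking $v=E^j_{a,d}$ and using (5), we obtain
$$\operatorname{tr}F_{ab}(\hat x,d)=\frac{\kappa_b^2}{4\pi\kappa^2}\sum_jN\big(E^j_{a,d},E^j_{b,\hat x}\big).$$
By (5) and (B), $\frac{\kappa_a^2}{\kappa^2}\int E^j_{a,d}\,g^a_n(d)\,ds(d)\to\Phi^j_a$ in $X$. Hence the limit (2) exists, does not depend on the densities, and equals
$$I_{ab}(y)=\frac{\kappa_b^2}{\kappa^2}\sum_{j=1}^3N(\Phi^j_a,\Phi^j_b).\tag{6}$$

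### Step 2. The energy lemma

**Lemma 3.** *Let $(v_n)$ be bounded in $X$, with $\operatorname{div}v_n=0$ and $v_n\to0$ in $L^2(D)$. Then there are real numbers $W_n\ge0$ such that*
$$N(v_n,v_n)=2\int_D(\mu_0-\mu)|\varepsilon(v_n)|^2+W_n+o(1).\tag{7}$$
*For an inclusion, moreover,*
$$W_n\le2\int_D\frac{(\mu_0-\mu)^2}{\mu}|\varepsilon(v_n)|^2+o(1).\tag{8}$$

*Proof.* Fix a ball $B\supset\overline D$ and a function $0\le\chi\in C_c^\infty(B)$ with $\chi=1$ on $D$.

The hypotheses imply $v_n\rightharpoonup0$ in $X$. By (A), $u_n=Sv_n\rightharpoonup0$ in $H^1(B)$. Thus $u_n$ is bounded in $H^1(B)$, and $u_n\to0$ in $L^2(B)$ by Rellich's compactness theorem.

Drop the index $n$. Let $\varepsilon^\circ(u)=\varepsilon(u)-\frac13(\operatorname{div}u)\,\mathrm{Id}$ be the trace-free strain, and put
$$W=\int\chi\Big(2\mu|\varepsilon^\circ(u)|^2+\big(\lambda+\tfrac23\mu\big)|\operatorname{div}u|^2\Big)\ge0 .$$
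Take $\phi=\chi u$ in (1). The terms containing $\nabla\chi$ or $\kappa^2$ are $O(\|u\|_{H^1(B)}\|u\|_{L^2(B)})=o(1)$, and the remaining terms add up to $W$. Therefore
$$Q(v,u)=W+o(1).\tag{9}$$
Now $N(v,v)=Q(v,v)+\overline{Q(v,u)}$. Since $\operatorname{div}v=0$ and $v\to0$ in $L^2(D)$, we have $Q(v,v)=2\int_D(\mu_0-\mu)|\varepsilon(v)|^2+o(1)$. This proves (7).

For an inclusion, $\rho=1$. As $\varepsilon(v)$ is trace-free, the inequality $2st\le s^2/\mu+\mu t^2$ gives
$$|Q(v,u)|=\Big|2\int_D(\mu_0-\mu)\,\varepsilon(v):\varepsilon^\circ(\bar u)\Big|\le\int_D\frac{(\mu_0-\mu)^2}{\mu}|\varepsilon(v)|^2+\frac W2 .$$
Together with (9), this proves (8). ∎

### Step 3. The singular fields

Let $x\in D$ and $y\in\Omega\setminus\overline D$, so that $r$ is bounded above. The difference $G_a-(4\pi r)^{-1}$ is an entire function of $r$, so its $x$-derivatives of order $k\ge1$ are $O(r^{1-k})$. Consequently, with $h^j=(4\pi\kappa^2)^{-1}\nabla\partial_jr^{-1}$,
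$$\Phi^j_s=h^j+R^j_s,\qquad\Phi^j_p=-h^j+R^j_p,\qquad |R^j_a|+|\nabla R^j_a|=O(r^{-2}).$$
Here $h^j=O(r^{-3})$ and $\varepsilon(h^j)=\nabla h^j=O(r^{-4})$.

Every real harmonic function $f$ satisfies $|\nabla f|^2=\frac12\Delta(f^2)$. Apply this three times, starting from $f=r^{-1}$, and use $\Delta r^{-k}=k(k-1)r^{-k-2}$:
$$\sum_{j,k,l}(\partial_j\partial_k\partial_l\,r^{-1})^2=\big(\tfrac12\Delta\big)^3r^{-2}=90\,r^{-8}.\tag{10}$$
It follows that
$$2\sum_j|\varepsilon(\Phi^j_s)|^2=\frac{45}{4\pi^2\kappa^4}\,r^{-8}+O(r^{-6}).\tag{11}$$

Let $z\in\partial D$ be a point nearest to $y$. Since $D$ is Lipschitz, $|D\cap B(z,\delta)|\ge c\,\delta^3$ for small $\delta$. Hence $J\ge c\,\delta^3(2\delta)^{-8}\to\infty$ as $\delta\to0$. By Hölder's inequality,
$$\int_Dr^{-k}dx\le|D|^{1-k/8}J^{k/8}=o(J)\qquad(0\le k<8).\tag{12}$$
The pointwise bounds above now give
$$\|\Phi^j_a\|^2_{H^1(D)}\le CJ,\qquad\|\Phi^j_s\|_{L^2(D)}^2=o(J),\qquad\|\Phi^j_p+\Phi^j_s\|^2_{H^1(D)}=o(J).\tag{13}$$
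The first bound holds throughout $\Omega\setminus\overline D$, and the other two hold as $\delta\to0$.

### Step 4. Conclusion

*Proof of Theorem 2.* Let $y$ run through any sequence with $\delta\to0$, and put $v^j=J^{-1/2}\Phi^j_s$. By (13), each sequence $v^j$ satisfies the hypotheses of Lemma 3, and $J^{-1/2}\Phi^j_p=-v^j+o(1)$ in $X$. Since $N$ is bounded, (6) gives
$$\frac{I_{ab}}{J}=\pm\frac{\kappa_b^2}{\kappa^2}\sum_jN(v^j,v^j)+o(1),$$
with the same sign as $\gamma_{ab}$.

Insert (7), and evaluate the integrals by (11) and (12). Because the numbers $W_n$ are real and nonnegative, we obtain $\operatorname{Im}I_{ab}=o(J)$ and (3). Using (8) as well, we obtain (4), because
$$(\mu_0-\mu)+\frac{(\mu_0-\mu)^2}{\mu}=\frac{\mu_0}{\mu}(\mu_0-\mu).\qquad∎$$

*Proof of Theorem 1.* The upper bound follows from (6), the boundedness of $N$, and the first bound in (13).

For the lower bound, note that $D\setminus V$ contributes only $O(1)$ to the integrals in (3) and (4) as $\delta\to0$.

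- For a cavity (with $m=\mu_0$), or if $\mu\le\mu_0-m$ in $D\cap V$, inequality (3) gives $\operatorname{Re}I_{ab}/\gamma_{ab}\ge mJ+o(J)$.
- If $\mu\ge\mu_0+m$ in $D\cap V$, inequality (4) gives $\operatorname{Re}I_{ab}/\gamma_{ab}\le-\frac{\mu_0m}{\mu_0+m}J+o(J)$.

In either case there are $c_2,\delta_0>0$ such that $|I_{ab}|>c_2J$ whenever $\delta<\delta_0$. When $\delta\ge\delta_0$ we have $J\le|D|\delta_0^{-8}$. So any $c_3>c_2|D|\delta_0^{-8}$ completes the proof. ∎

## 3. Two complements

### The meaning of the jump condition

The pointwise inequality $|\mu-\mu_0|>0$ alone does not imply the lower bound, even with a remainder $o(J)$. Let $D$ be the unit ball and take $\lambda-\lambda_0=-\frac23(\mu-\mu_0)$, so that the bulk condition of [KS1] holds.

1. *A contrast that is not uniform.* Let $\mu-\mu_0=1-|x|$ in $D$. Then $0<\mu-\mu_0\le r$. Theorem 2 and (12) give $I_{ab}=o(J)$.

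2. *A jump that changes sign.* Let $\mu-\mu_0=\frac12\mu_0\operatorname{sign}x_3$ a.e. in $D$. By (3) and (4), $\operatorname{Re}I_{ab}$ has opposite signs at the two points $(0,0,\pm(1+t))$ for small $t>0$. By (6), $I_{ab}$ is continuous. So $\operatorname{Re}I_{ab}(y_t)=0$ at some point with $|y_t|=1+t$, and there $|I_{ab}(y_t)|=|\operatorname{Im}I_{ab}(y_t)|=o(J(y_t))$.

### Uniqueness

The uniqueness result [KS1, Corollary 3.2] follows by Isakov's standard argument.

**Corollary 4.** *Let $D_1$ and $D_2$ be scatterers as in Theorem 1, in the same background medium. If their data $F_{ab}$ agree for one pair $(a,b)$, then $D_1=D_2$.*

*Proof.* Let $U$ be the unbounded component of the complement of $K=\overline{D_1}\cup\overline{D_2}$. For $y\in U$, fact (B) lets us use the same densities for both scatterers. So the two indicators agree on $U$.

By Theorem 1, the $i$th indicator blows up at a point $z\in\partial U$ exactly when $z\in\overline{D_i}$. Since $\partial U\subset K$, it follows that $\partial U\subset\overline{D_1}\cap\overline{D_2}$. Thus $U$ is open and closed in each connected set $D_i^e$. Hence $D_1^e=U=D_2^e$, and the two Lipschitz domains coincide. ∎

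## Appendix. The two standard facts

Neither fact is specific to the inverse problem. The proof of (A) is included to show that it needs no unique continuation inside $D$.

**Proof of (A).** Let $B\supset\overline D$ be a ball. We use the following known properties of the constant-coefficient problem outside a ball [BHSY, §2].

- The radiating Dirichlet problem for $L$ is well posed in $H^1_{\rm loc}$.
- Its displacement-to-traction map $\mathcal T:H^{1/2}(\partial B)\to H^{-1/2}(\partial B)$ is bounded, and $-\mathcal T$ is a nonnegative operator plus a compact one.
- If $\operatorname{Im}\langle\mathcal Tg,g\rangle=0$, then $g=0$ (Rellich's lemma).

Let $B'=B$ for an inclusion and $B'=B\setminus\overline D$ for a cavity. For a cavity, extend fields into $D$ by a fixed bounded linear extension operator. The value $Q(v,\phi)$ does not depend on that choice, since $Lv=0$.

The scattering problem is equivalent to finding $u\in H^1(B')$ such that
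$$A(u,\phi):=\int_{B'}q(u,\phi)-\langle\mathcal Tu,\phi\rangle=Q(v,\phi)\qquad\text{for all }\phi\in H^1(B').$$
By Korn's inequality, $A$ is coercive up to a compact form, so the Fredholm alternative applies.

Suppose $A(z,\cdot)=0$ or $A(\cdot,z)=0$. Then $\operatorname{Im}A(z,z)=0$, so $z=0$ on $\partial B$. As $q$ is Hermitian, in both cases
$$\int_{B'}q(z,\phi)=0\qquad\text{for all }\phi\in H^1(B').\tag{14}$$
Extended by zero outside $B$, the field $z$ therefore solves $Lz=0$ in $D^e$. By analyticity and connectedness, $z=0$ in $D^e$. This proves uniqueness in $D^e$.

It also gives the solvability condition $Q(v,z)=0$. For a cavity this is immediate, since $z=0$. For an inclusion, $z\in H^1_0(D)$ and $Lv=0$ give $\int_Dq_0(v,z)=0$. Taking $\phi$ in (14) to be an extension of $v$ gives $\int_Dq(v,z)=0$.

So a solution exists for every $v\in X$. The solution orthogonal to the kernel of $A$ depends linearly and boundedly on $v$. Its radiating continuation is $Sv$. ∎

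**Proof of (B).** By the Hahn–Banach theorem, it suffices to show that a distribution $f$ supported in $K$ which annihilates all Herglotz waves of wave number $\kappa_a$ also annihilates $G_a(\cdot,y)$. For such an $f$, the radiating function $z\mapsto\langle f,G_a(\cdot,z)\rangle$ has zero far field. By Rellich's lemma and analyticity [CK], it vanishes in the unbounded component of $\mathbb R^3\setminus K$, and in particular at $y$. ∎
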